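# Equivariant K-theory of compact connected Lie groups under conjugation, automorphisms and inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kriz and Somberg computed the module $K^*_{G\rtimes\mathbb Z/2}(G)$ for a simple, simply connected compact Lie group $G$ with an involution. We determine the corresponding module for every compact connected $G$ and every finite group of automorphisms and anti-automorphisms. For groups of automorphisms we also determine the ring. In particular, we obtain a closed formula for the integral ring $K_G^*(G)$ with no hypothesis on $\pi_1(G)$, a case left open by Brylinski and Zhang.

## 1. Results

K-theory is complex, $\mathbb Z/2$-graded and compactly supported. We write $\mathbb T=U(1)$. Constructions described on vector bundles are extended to odd degree by carrying along auxiliary circle factors.

### 1.1. Previous work

Let a compact connected Lie group $G$ act on itself by conjugation.

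- Brylinski and Zhang [BZ] proved that $K_G^*(G)\cong\Omega^*_{R(G)/\mathbb Z}$ when $\pi_1(G)$ is torsion-free. Carlson [C] gave a short proof. Adem and Gómez [AG] treated other actions under the same hypothesis on $\pi_1(G)$.
- For $G=PSU(3)$, Brylinski and Zhang computed the module $K^0_G(G)$ and found $R(G)$-torsion. They stated the general case as an open problem [BZ, arXiv version, §7].
- Hu, Kriz and Somberg [HKS] took $G$ simple and simply connected, with $\mathbb Z/2$ acting by an involutive automorphism $\alpha$ or by $x\mapsto\alpha(x)^{-1}$. They identified the $R(G\rtimes\mathbb Z/2)$-module $K^*_{G\rtimes\mathbb Z/2}(G)$ with the K-theory of a wedge of spheres and induced spheres.
- Fok [F1, F2] computed the related $KR$-theory rings, again for simply connected $G$.

To my knowledge, these are the best previous results.

### 1.2. Setting

Let $\Gamma$ be any compact Lie group, with identity component $G$, and let $\varepsilon:\Gamma/G\to\{\pm1\}$ be a homomorphism. Then $\Gamma$ acts on $G$ by
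$$\gamma\cdot x=\gamma\,x^{\varepsilon(\gamma)}\gamma^{-1}.$$
This includes conjugation combined with any finite group of automorphisms and anti-automorphisms.

Fix a maximal torus $T$ and a Weyl chamber. Let $W$ be the Weyl group, $P=\operatorname{Hom}(T,\mathbb T)$, $P^+$ the set of dominant weights, and $(\alpha_i)_{i\in I}$ the simple roots. For $\lambda\in P^+$ put
$$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle,\qquad S(\lambda)=\{i\in I:\lambda_i>0\}.$$

Write $G=\widetilde G/Z$, where $\widetilde G=G_{sc}\times A$, the group $G_{sc}$ is simply connected, $A$ is the connected centre of $G$, and $Z$ is finite. The fundamental weights $\varpi_i$ of $G_{sc}$ identify the maximal torus $\widetilde T$ with $\mathbb T^I\times A$. Define quotients of $\widetilde T$, and their disjoint union, by
$$X_\lambda=\mathbb T^{S(\lambda)}\times A,\qquad \mathfrak X=\coprod_{\lambda\in P^+}X_\lambda .$$

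Choose a finite subgroup $F\subset\Gamma$ that preserves $T$ and the chamber and satisfies $\Gamma=GF$. Such an $F$ always exists. Indeed, the stabilizer of $T$ and the chamber is an extension of $\Gamma/G$ by $T$. Its class in $H^2(\Gamma/G,T)$ is killed by $m=|\Gamma/G|$, so it comes from the finite group $T[m]$.

Let $\theta_f$ be the lift to $\widetilde G$ of conjugation by $f\in F$. Let $F$ act on $Z$ by $z\mapsto\theta_f(z)^{\varepsilon(f)}$. The finite group $Z\rtimes F$ acts on $\widetilde G$ by
$$(z,f)\cdot x=z\,\theta_f(x)^{\varepsilon(f)}.$$
This action preserves $\widetilde T$ and induces maps $X_\lambda\to X_{f\lambda}$, hence an action on $\mathfrak X$.

Bundles on $\mathfrak X$ or $P^+$ are always zero on all but finitely many components. We give their K-groups the *convolution product*
$$(E*E')|_{X_\nu}=\bigoplus_{\lambda+\mu=\nu}\mathrm{pr}^*(E|_{X_\lambda})\otimes \mathrm{pr}^*(E'|_{X_\mu}),$$
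where the maps $\mathrm{pr}$ are coordinate projections. Pullback makes $K^*_{Z\rtimes F}(\mathfrak X)$ an algebra over $K_F(P^+)$.

The subgroup $F_0=F\cap G\subset T$ acts trivially on $\mathfrak X$ and $P^+$. A superscript $\natural$ denotes the direct summand on which $F_0$ acts, over the component indexed by $\lambda$, through the character $\lambda|_{F_0}$. If $F_0=1$, it can be ignored.

### 1.3. New results

**Theorem A.** *For every $(\Gamma,\varepsilon)$ there is a ring isomorphism $K_F(P^+)^\natural\cong R(\Gamma)$ and an isomorphism of $R(\Gamma)$-modules*
$$\Phi:K^*_{Z\rtimes F}(\mathfrak X)^\natural\xrightarrow{\ \cong\ }K^*_\Gamma(G).$$
*If $\varepsilon=1$, then $\Phi$ is an isomorphism of $R(\Gamma)$-algebras.*

The left side involves only finite groups acting affinely on tori. Such terms are unavoidable, since $G$ may itself be a torus. In the next two cases we evaluate them further.

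Put
$$M_\lambda=\{\nu\in P:\langle\nu,\alpha_i^\vee\rangle=0\text{ for all }i\notin S(\lambda)\},$$
$$Z_\lambda=\{z\in Z\cap G_{sc}:\varpi_i(z)=1\text{ for all }i\in S(\lambda)\}.$$
Note that $M_\lambda\subset M_{\lambda+\mu}$ and $Z_{\lambda+\mu}=Z_\lambda\cap Z_\mu$.

**Theorem B.** *For every compact connected Lie group $G$ there is a ring isomorphism*
$$K_G^*(G)\cong\bigoplus_{\lambda\in P^+}\big(R(Z_\lambda)\otimes\Lambda^*M_\lambda\big)\,e^\lambda .$$
*Here $M_\lambda$ lies in odd degree, and the product is*
$$(\chi\otimes\omega)e^\lambda\cdot(\chi'\otimes\omega')e^\mu=\big(\chi|_{Z_{\lambda+\mu}}\,\chi'|_{Z_{\lambda+\mu}}\otimes\omega\wedge\omega'\big)e^{\lambda+\mu}.$$
*In particular, $K_G^*(G)$ is a free abelian group.*

*The restriction $K_G^*(G)\to K_T^*(T)^W$ is surjective. Its kernel is the $R(G)$-torsion submodule, and equals*
$$\mathcal I=\bigoplus_\lambda\big(I(Z_\lambda)\otimes\Lambda^*M_\lambda\big)e^\lambda,$$
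*where $I(Z_\lambda)$ is the augmentation ideal. It vanishes if and only if $\pi_1(G)$ is torsion-free.*

The quotient by $\mathcal I$ is given by Danilov's formula [D, §4] for differential forms on the affine toric variety of the monoid $P^+$. For simply connected $G$, setting $x_i=e^{\varpi_i}$ and $dx_i=\varpi_ie^{\varpi_i}$ recovers the Brylinski–Zhang ring.

**Theorem C.** *Suppose $G$ is simply connected and $F_0=1$, so that $\Gamma=G\rtimes F$. Let $\mathfrak S=\coprod_{J\subset I}\mathbb R^J$. Let $G$ act trivially on $\mathfrak S$, and let $F$ act by permuting $I$ and multiplying by $\varepsilon$.*

1. *As $R(\Gamma)$-modules,*
$$K_\Gamma^*(G)\cong K_\Gamma^*(\mathfrak S)=\bigoplus_{[J]\in 2^I/F}K^*_{G\rtimes F_J}(\mathbb R^J),$$
*where $F_J$ is the stabilizer of $J$.*
2. *If $\varepsilon=1$, the product is induced by $\mathbb R^J\times\mathbb R^{J'}=\mathbb R^{J\cup J'}$ on disjoint pairs $(J,J')$, and is zero on the other pairs.*
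3. *For any $\varepsilon$, the restriction $K_\Gamma^*(G)\to K^*_{T\rtimes F}(T)$ is injective. The explicit formula (3) below therefore determines the product.*

Part 1 contains the main theorem of [HKS]. An involution $\alpha$ fixes a regular element of the Lie algebra [He, Ch. X, §5], so we may take $F=\mathbb Z/2$. For an invariant $J$, the representation $\mathbb R^J$ contains one sign representation for each free orbit in $J$ if $\varepsilon=1$, and one for each orbit otherwise. Bott periodicity then gives the wedge of [HKS].

**Scope.** For $\varepsilon\neq1$ outside the setting of Theorem C, we determine the module but not the product.

## 2. The map $\Phi$

In §§2–4 we work on the cover and drop the tildes. Thus $G=G_{sc}\times A$, and $P^+$ and $\mathfrak X$ refer to this group. We let $F$ be any finite group acting on the space $G$ by
$$f\cdot x=z_f\,\theta_f(x)^{\varepsilon(f)}.$$
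Here $z_f$ is central, $\theta:F\to\operatorname{Aut}(G)$ and $\varepsilon:F\to\{\pm1\}$ are homomorphisms, and $\theta(F)$ preserves $T$ and the chamber. Then $G\rtimes_\theta F$ acts on $G$. The group $F$ acts on weights by $f\lambda=\lambda\circ\theta_f^{-1}$, and it acts on $I$ and on $\mathfrak X$.

### 2.1. Tensor monomials

Let $(V_i,\rho_i)$ be the unitary fundamental representations of $G_{sc}$, with unit highest weight vectors $v_i$. There is a unique unitary map $\tau_f:V_i\to V_{fi}$ such that
$$\tau_f\rho_i(g)\tau_f^{-1}=\rho_{fi}(\theta_fg),\qquad \tau_fv_i=v_{fi}.$$
Uniqueness gives $\tau_{ff'}=\tau_f\tau_{f'}$. Put
$$V^\lambda=\mathbb C_{\lambda|_A}\otimes\bigotimes_{i\in I}V_i^{\otimes\lambda_i}.$$
We index the tensor factors by *slots* $(i,k)$ with $1\le k\le\lambda_i$. Sending slot $(i,k)$ to slot $(fi,k)$ defines $\tau_f:V^\lambda\to V^{f\lambda}$.

We identify $V^\lambda\otimes V^\mu$ with $V^{\lambda+\mu}$ by renaming slot $(i,k)$ of $V^\mu$ as $(i,\lambda_i+k)$. This identification commutes with the maps $\tau_f$.

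Fix an inner product on the Lie algebra $\mathfrak t$ of $T$ that is invariant under $W$ and $\theta(F)$. The weights of $V^\lambda$ lie in the convex hull of $W\lambda$, and $\lambda$ has multiplicity one. Hence:

**(W)** *Every weight of $V^\lambda$ has norm at most $|\lambda|$. Those of norm $|\lambda|$ are the elements of $W\lambda$, each with multiplicity one.*

**Lemma 1.** *Let $Y$ be a locally compact $F$-space on which $G$ acts trivially. Then $E\mapsto\bigoplus_\lambda V^\lambda\otimes E_\lambda$ induces an isomorphism*
$$K_F^*(P^+\times Y)\cong K^*_{G\rtimes F}(Y).$$
*When $Y$ is a point, this is a ring isomorphism.*

*Proof.* By one-point compactification and suspension, it suffices to treat compact $Y$ in degree zero. Let $L^\lambda\subset V^\lambda$ be the irreducible summand of highest weight $\lambda$. The functor $E\mapsto\bigoplus L^\lambda\otimes E_\lambda$ is an equivalence of categories, whose inverse takes highest weight vectors.

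By (W), all other summands of $V^\lambda$ have highest weights of smaller norm. Our map is therefore unitriangular with respect to this equivalence, and so is bijective. Multiplicativity follows from $V^\lambda\otimes V^\mu=V^{\lambda+\mu}$. ∎

### 2.2. Spectral transforms

Let a compact Lie group $H$ act on a compact space $Y$, on $\mathbb T^n$, and unitarily on a finite-dimensional space $\mathcal V$. An *equivariant tuple* $u$ consists of pointwise commuting continuous maps $u_1,\dots,u_n:Y\to U(\mathcal V)$ whose joint eigenspaces satisfy
$$h\,\mathcal V(y,\zeta)=\mathcal V(hy,h\zeta)\qquad(h\in H,\ y\in Y,\ \zeta\in\mathbb T^n).$$
Functional calculus gives an equivariant $*$-homomorphism $C(Y\times\mathbb T^n)\to C(Y,\operatorname{End}\mathcal V)$. It induces a map $u_*:K_H^*(Y\times\mathbb T^n)\to K_H^*(Y)$, given on bundles by
$$(u_*E)_y=\bigoplus_\zeta\mathcal V(y,\zeta)\otimes E_{(y,\zeta)}.\tag{1}$$
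This is a vector bundle, being the image of the projection obtained by applying the $*$-homomorphism to a projection defining $E$.

For $x\in G$ and $i\in S(\lambda)$, let $\rho_i(x)$ act on slot $(i,1)$ of $V^\lambda$. These operators commute. Denote their joint eigenspaces by $V^\lambda(x,\zeta)$, and let $x_A$ be the $A$-component of $x$. For an $F$-bundle $E$ on $\mathfrak X$, define
$$\Phi(E)_x=\bigoplus_{\lambda\in P^+}\ \bigoplus_{\zeta\in\mathbb T^{S(\lambda)}}V^\lambda(x,\zeta)\otimes (E|_{X_\lambda})_{(\zeta,x_A)}.\tag{2}$$
This is a $G\rtimes F$-bundle on $G$, because
$$\rho_{fi}(f\cdot x)=\varpi_{fi}(z_f)\,\tau_f\rho_i(x)^{\varepsilon(f)}\tau_f^{-1},\qquad (f\cdot\zeta)_{fi}=\varpi_{fi}(z_f)\,\zeta_i^{\varepsilon(f)}.$$

**Theorem 2.** *The map $\Phi:K_F^*(\mathfrak X)\to K^*_{G\rtimes F}(G)$ is an isomorphism of modules over $K_F(P^+)\cong R(G\rtimes F)$. It is multiplicative if $\varepsilon=1$.*

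We prove bijectivity in §3 and the remaining assertions in §4.

We will also need the restriction of (2) to $T$. Let $\vec\nu=(\nu_{i,k})$ assign a weight of $V_i$ to each slot $(i,k)$. Let $V^\lambda[\vec\nu]\subset V^\lambda$ be the corresponding tensor product of weight spaces. Define $p_{\vec\nu}:T\to X_\lambda$ by $p_{\vec\nu}(t)=((\nu_{i,1}(t))_i,t_A)$. Then
$$\Phi(E)|_T=\bigoplus_{\lambda,\vec\nu}V^\lambda[\vec\nu]\otimes p_{\vec\nu}^*(E|_{X_\lambda}).\tag{3}$$
When every $\nu_{i,k}$ equals $\varpi_i$, the map $p_{\vec\nu}$ is the projection $T\to X_\lambda$.

## 3. Bijectivity

We filter by the norm of weights. This idea is adapted from Higson's filtration by minimal $K$-types of the C\*-algebra of a motion group [Hi].

Let $0=r_0<r_1<\cdots$ be the norms of dominant weights. Put
$$\mathcal V_k=\bigoplus_{|\lambda|\le r_k}V^\lambda,\qquad B_k=C(G,\operatorname{End}\mathcal V_k)^G,\qquad \mathfrak X_k=\coprod_{|\lambda|\le r_k}X_\lambda,$$
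with $\mathcal V_{-1}=0$ and $\mathfrak X_{-1}=\emptyset$. The group $F$ acts on the C\*-algebra $B_k$. The projection $e$ onto $\mathcal V_{k-1}$ is $F$-invariant, and $eB_ke=B_{k-1}$. The functional calculus behind (2) gives compatible equivariant $*$-homomorphisms $\phi_k:C(\mathfrak X_k)\to B_k$.

**Lemma 3.** *There is an isomorphism $\varinjlim K_*^F(B_k)\cong K^*_{G\rtimes F}(G)$, under which $\Phi=\varinjlim(\phi_k)_*$.*

*Proof.* The group $K_0^F(B_k)$ is the Grothendieck group of invariant projections in $B_k\otimes\operatorname{End}N$, where $N$ ranges over finite-dimensional unitary $F$-modules [Bl, §11]. Such projections are the $G\rtimes F$-subbundles of $G\times(\mathcal V_k\otimes N)$. Equivalence of projections is isomorphism of equivariant bundles.

Every equivariant bundle embeds in a trivial one [S, §2]. By Frobenius reciprocity, every irreducible $G\rtimes F$-module embeds in $\mathcal V_k\otimes\mathbb C[F]$ for some $k$. So every equivariant bundle occurs in the limit.

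This proves the claim in degree zero. Apply the same argument to $G\times S^1$ for degree one. The description of $\Phi$ is its definition. ∎

Let $\lambda\in P^+$ have norm $r_k$, and let $W_\lambda$ be its stabilizer. By (W), the $\lambda$-weight space of $\mathcal V_k$ is a line. For $b\in B_k$ and $t\in T$, the operator $b(t)$ commutes with $T$, so it acts on this line by a scalar $\sigma_\lambda(b)(t)$. This function of $t$ is $W_\lambda$-invariant. We obtain an $F$-equivariant unital $*$-homomorphism
$$\sigma:B_k\longrightarrow\bigoplus_{|\lambda|=r_k}C(T/W_\lambda).$$

**Lemma 4.** *The map $\sigma$ is surjective, and its kernel is the closed ideal generated by $e$.*

*Proof.* The centre of $B_k$ contains $C(G)^G=C(T/W)$. Hence every irreducible representation of $B_k$ factors through an evaluation
$$B_k\to\operatorname{End}(\mathcal V_k)^{G_t},\qquad t\in T,$$
where $G_t$ is the centralizer of $t$. This evaluation is surjective, by extension from the conjugacy class and averaging.

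Thus the irreducible representations of $B_k$ are the nonzero spaces $\operatorname{Hom}_{G_t}(\pi,\mathcal V_k)$, with $\pi$ an irreducible $G_t$-module. The group $G_t$ is connected, since centralizers of elements in the simply connected group $G_{sc}$ are connected.

Let $\nu$ be the highest weight of such a $\pi$, and write $\nu=w\lambda$ with $\lambda\in P^+$. Then $|\lambda|\le r_k$. For every positive root $\alpha$ of $G_t$ we have $|\nu+\alpha|>|\nu|$. By (W), the $\nu$-weight vector of $V^\lambda$ is therefore a highest weight vector for $G_t$. So $\pi$ occurs in $V^\lambda$. There are two cases.

- If $|\lambda|<r_k$, then $e$ acts nontrivially on $\operatorname{Hom}_{G_t}(\pi,\mathcal V_k)$.
- If $|\lambda|=r_k$, then this space is a line, and $b$ acts on it by $\sigma_\lambda(b)(w^{-1}t)$.

Since $\sigma(e)=0$, the irreducible representations that kill $e$ are exactly the point evaluations of $\sigma$. A closed ideal is the intersection of the kernels of the irreducible representations that kill it. This proves the statement about the kernel.

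For surjectivity, suppose that $\sigma_\lambda(b)(t)=\sigma_{\lambda'}(b)(t')$ for all $b$. Testing on class functions gives $t'=wt$ for some $w\in W$. Testing on the isotypic projections in $\operatorname{End}(\mathcal V_k)^{G_t}$ then shows that $\lambda$ and $w^{-1}\lambda'$ are weights of the same irreducible $G_t$-module.

Both weights have maximal norm, so both are extremal. Hence $w^{-1}\lambda'=w_1\lambda$ for some $w_1$ in the Weyl group of $G_t$, and $w_1t=t$. It follows that $\lambda'=\lambda$, that $ww_1\in W_\lambda$, and that $t'=ww_1t$.

The image of $\sigma$ therefore separates the points of $\coprod T/W_\lambda$. The Stone–Weierstrass theorem completes the proof. ∎

**Lemma 5.** *The projection $T/W_\lambda\to X_\lambda$ is an equivariant homotopy equivalence for the stabilizer $F_\lambda$.*

*Proof.* Write $T=\mathfrak t/Q$. Let $Q'$ and $\mathfrak t'$ be the integral and real spans of the coroots $\alpha_i^\vee$ with $i\notin S(\lambda)$, and put $\mathfrak z=(\mathfrak t')^\perp$. Then $X_\lambda=\mathfrak t/(Q+\mathfrak t')$.

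The group $Q'\rtimes W_\lambda$ is the affine Weyl group of the roots orthogonal to $\lambda$. Hence
$$\mathfrak t/(Q'\rtimes W_\lambda)=\Delta\times\mathfrak z,$$
where the closed alcove $\Delta\subset\mathfrak t'$ is a product of simplices.

Let $\mathcal A$ be the group of affine maps $v\mapsto\varepsilon(f)\theta_f(v)+c$, where $f\in F_\lambda$ and $c\in\mathfrak t$ lifts $z_f$. It contains $Q$. Each element of $\mathcal A$ is the product of an isometry of $\mathfrak t'$ and an isometry of $\mathfrak z$.

Since $z_f$ is central, $\alpha(c)\in\mathbb Z$ for every root $\alpha$. The isometry of $\mathfrak t'$ therefore permutes the affine walls. So it normalizes the affine Weyl group and induces an affine automorphism of $\Delta$, which fixes the barycentre $b_0$.

The linear contraction of $\Delta\times\mathfrak z$ onto $\{b_0\}\times\mathfrak z$ is thus $\mathcal A$-equivariant. Dividing by $Q$ gives an $F_\lambda$-equivariant deformation retraction of $T/W_\lambda$ onto a subspace that projects homeomorphically onto $X_\lambda$. ∎

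Now consider the commutative diagram of $F$-C\*-algebras
$$\begin{array}{ccccccccc}
0&\to&C(\mathfrak X_{k-1})&\to&C(\mathfrak X_k)&\to&\bigoplus_{|\lambda|=r_k}C(X_\lambda)&\to&0\\
&&\downarrow&&\downarrow{\scriptstyle\phi_k}&&\downarrow\\
0&\to&\ker\sigma&\to&B_k&\xrightarrow{\ \sigma\ }&\bigoplus_{|\lambda|=r_k}C(T/W_\lambda)&\to&0.
\end{array}$$
Its rows are exact by Lemma 4.

On the highest weight line of $V^\lambda$, the operator $\rho_i(t)$ acts by $\varpi_i(t)$. So the right vertical map is pullback along $T/W_\lambda\to X_\lambda$. It induces an isomorphism on $K_*^F$ by Lemma 5.

The left vertical map is $\phi_{k-1}$ followed by the inclusion $B_{k-1}=e(\ker\sigma)e\subset\ker\sigma$. By Lemma 4, this is the inclusion of a full corner defined by an invariant projection. It induces an isomorphism on $K_*^F$ by Morita invariance.

By induction and the five lemma, every $(\phi_k)_*$ is an isomorphism. Lemma 3 now shows that $\Phi$ is bijective.

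## 4. Products

For $\lambda,\mu\in P^+$, define two tuples $u$ and $u'$ on $V^{\lambda+\mu}$, both indexed by $S(\lambda)\sqcup S(\mu)$.

- For $i$ in the first set, both tuples use $\rho_i(x)$ in slot $(i,1)$.
- For $i$ in the second set, $u$ uses $\rho_i(x)$ in slot $(i,\lambda_i+1)$, while $u'$ uses $\rho_i(x)$ in slot $(i,1)$.

Evaluate both $A$-coordinates at $x_A$, apply (1), and sum over $(\lambda,\mu)$. This gives maps
$$m,m':K_F^*(\mathfrak X\times\mathfrak X)\to K^*_{G\rtimes F}(G).$$
By (2),
$$\Phi(a)\Phi(b)=m(a\boxtimes b),\qquad \Phi(a*b)=m'(a\boxtimes b).$$
On bundles pulled back from $\mathfrak X\times P^+$, the two constructions give the same bundle. Hence $\Phi$ is $K_F(P^+)$-linear for every $\varepsilon$.

Assume from now on that $\varepsilon=1$. We prove that $m=m'$.

### 4.1. Koszul kernels

In the setting of §2.2, suppose that $H$ acts on $\mathbb T^n\subset\mathbb C^n$ by unitary monomial matrices. Let $\operatorname{Kos}(u)$ be the complex $\mathcal V\otimes\Lambda^\bullet\mathbb C^n$ on $Y\times(\mathbb C^\times)^n$ with differential
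$$\sum_{l=1}^n\,(z_l-u_l(y))\otimes(\mathbf e_l\wedge-).$$
On $\mathcal V(y,\zeta)\otimes\Lambda^\bullet\mathbb C^n$, this differential is exterior multiplication by $z-\zeta$. The complex is therefore equivariant and exact outside $Y\times\mathbb T^n$. Let $\kappa(u)\in K_H^0(Y\times(\mathbb C^\times)^n)$ be its class.

Let $q:Y\times(\mathbb C^\times)^n\to Y\times\mathbb T^n$ be the radial retraction, and let $j$ be the open inclusion into $Y\times\mathbb C^n$. Let $\beta\in K_H^0(\mathbb C^n)$ be the Bott class, represented by $(\Lambda^\bullet\mathbb C^n,z\wedge-)$.

**Lemma 6.** *For $c\in K_H^*(Y\times\mathbb T^n)$,*
$$u_*(c)\boxtimes\beta=j_!\big(q^*c\cdot\kappa(u)\big).$$
*In particular, by Bott periodicity, $\kappa(u)$ determines $u_*$.*

*Proof.* After replacing $Y$ by $Y\times S^1$, we may assume that $c=[E]$. Write $E$ as the image of an equivariant projection $p(y,\zeta)$ in a trivial bundle with fibre $N$. The subbundle $u_*E\subset Y\times(\mathcal V\otimes N)$ is preserved by every $u_l\otimes1$.

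For $0\le s\le1$, let $C_s$ be the complex $u_*E\otimes\Lambda^\bullet\mathbb C^n$ on $Y\times\mathbb C^n$ with differential $\sum_l(z_l-su_l)\otimes(\mathbf e_l\wedge-)$. This is a compactly supported equivariant homotopy, so
$$[C_1]=[C_0]=[u_*E]\boxtimes\beta.$$
Since $C_1$ is supported in $Y\times\mathbb T^n$, its class is $j_!$ of the class of its restriction to $Y\times(\mathbb C^\times)^n$.

Over that open set, $1\otimes p(q(y,z))$ defines an equivariant chain map $C_1\to\operatorname{Kos}(u)\otimes q^*E$. At a point $(y,z)$, both complexes split according to the joint eigenvalues $\zeta$. The summands with $\zeta\neq z$ are exact. On the summand with $\zeta=z$, the map is the identity. So the mapping cone is exact everywhere, and the two complexes have the same class. ∎

### 4.2. A universal identity

Let $V$ be a finite-dimensional Hermitian space and $U=U(V)$. Let $(g,\zeta)\in U\times\mathbb T$ act on $U$ by $x\mapsto\zeta gxg^{-1}$, on $\mathbb C^2$ by the scalar $\zeta$, and on $V\otimes V$ by $g\otimes g$.

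**Lemma 7.** *In $K^0_{U\times\mathbb T}(U\times(\mathbb C^\times)^2)$ we have*
$$\kappa(x\otimes1,\,1\otimes x)=\kappa(x\otimes1,\,x\otimes1).$$

*Proof.* The space $U\times(\mathbb C^\times)^2$ is induced from the closed $U$-subspace where $z_1\in\mathbb R_{>0}$. Restriction to the $U$-equivariant K-theory of that subspace is thus an isomorphism. So it suffices to prove the identity after forgetting the $\mathbb T$-action, that is, in
$$K_U^*(U)\otimes K^*((\mathbb C^\times)^2).$$

The pairing $K^*(\mathbb T^2)\otimes K^*((\mathbb C^\times)^2)\to K^*(\mathbb C^2)=\mathbb Z$ is perfect, by Poincaré duality. By Lemma 6, it therefore suffices to compare the two spectral transforms on $K^*(\mathbb T^2)$.

Let $\psi:K^*(\mathbb T)\to K_U^*(U)$ be the transform of the single unitary $x$, so that $\psi(1)=[V]$. The two transforms send $a\boxtimes b$ to $\psi(a)\psi(b)$ and to $[V]\psi(ab)$ respectively. These agree if $a=1$ or $b=1$.

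If $a=b$ is a generator of $K^1(\mathbb T)$, the second expression is zero. The first is $\psi(a)^2$, which is killed by $2$ by graded commutativity. It vanishes because $K_U^*(U)\cong\Omega^*_{R(U)/\mathbb Z}$ is torsion-free [BZ, C]. ∎

### 4.3. End of the proof of Theorem 2

The group $K_F^*(\mathfrak X\times\mathfrak X)$ splits over the $F$-orbits of pairs $(\lambda,\mu)$. On each summand, $m$ and $m'$ are the corresponding maps for the stabilizer of the pair, followed by induction. We may therefore assume that $F$ fixes $\lambda$ and $\mu$.

Put $H=G\rtimes F$. Since $\varepsilon=1$, this group acts on $\mathbb T^{S(\lambda)\sqcup S(\mu)}$ by unitary monomial matrices. By Lemma 6, it suffices to show that $\kappa(u)=\kappa(u')$.

Let $J=S(\lambda)\cap S(\mu)$ and $Y_i=U(V_i)\times(\mathbb C^\times)^2$. The group $H$ acts on $\coprod_{i\in J}Y_i$: the element $(g,f)$ sends $(x,z)\in Y_i$ to
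$$(\zeta kxk^{-1},\zeta z)\in Y_{fi},\qquad\text{where } k=\rho_{fi}(g)\tau_f,\quad \zeta=\varpi_{fi}(z_f).$$
Let $C_i$ and $C_i'$ be the two complexes of Lemma 7 on $Y_i$. They assemble into $H$-complexes on $\coprod Y_i$. These have equal classes, because the stabilizer of $i$ acts through $U(V_i)\times\mathbb T$.

We use Segal's description of K-theory [S, Proposition 3.1]: two compactly supported equivariant complexes have the same class exactly when they become homotopic after adding everywhere exact complexes. It gives exact $H$-complexes $(D_i)$ and $(D_i')$ on $\coprod Y_i$, and a compactly supported $H$-homotopy from $(C_i\oplus D_i)$ to $(C_i'\oplus D_i')$.

As in Atiyah's construction of power operations [At], take the external tensor product over $J$, with $H$ permuting the factors according to the sign rule. This gives a compactly supported $H$-homotopy on $\prod_{i\in J}Y_i$ from $\boxtimes_i(C_i\oplus D_i)$ to $\boxtimes_i(C_i'\oplus D_i')$. At either end, the terms containing an exact factor form an exact $H$-invariant summand. Hence
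$$[\boxtimes_iC_i]=[\boxtimes_iC_i'].$$

Pull this identity back along the proper equivariant map $G\times(\mathbb C^\times)^{J\sqcup J}\to\prod Y_i$ defined by the $\rho_i$. The tuples $u$ and $u'$ have the same entries outside $J\sqcup J$. Multiply by the Koszul class of those entries, acting on the remaining tensor factors of $V^{\lambda+\mu}$. The result is $\kappa(u)=\kappa(u')$. This proves Theorem 2. ∎

## 5. Proofs of the main theorems

We return to the notation of §1.

### Proof of Theorem A

Apply Theorem 2 to $\widetilde G$ and the finite group $Z\rtimes F$. The copy of $Z$ in this finite group is normal in $\widetilde G\rtimes(Z\rtimes F)$. It acts freely on $\widetilde G$, with quotient $G$. So we obtain an isomorphism
$$\Phi:K^*_{Z\rtimes F}(\widetilde{\mathfrak X})\xrightarrow{\cong}K^*_{\widetilde G\rtimes(Z\rtimes F)}(\widetilde G)=K^*_{\widetilde G\rtimes F}(G),$$
where $\widetilde{\mathfrak X}$ is indexed by all dominant weights of $\widetilde G$. It is $R(\widetilde G\rtimes F)$-linear, and it is multiplicative if $\varepsilon=1$.

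The kernel of the surjection $\widetilde G\rtimes F\to\Gamma$ is
$$D=\{(g,f):f\in F_0,\ g\in\widetilde T\text{ lifts }f^{-1}\}.$$
This group acts trivially on $\widetilde G$ and on $G$. The subring $K_\Gamma^*(G)\subset K^*_{\widetilde G\rtimes F}(G)$ is the image of the idempotent $E\mapsto E^D$.

For $(g,f)\in D$, the operator $\rho_i(g)\tau_f$ commutes with $\widetilde G$. Evaluating it on $v_i$ shows that it is the scalar $\varpi_i(g)$. Thus $(g,f)$ acts on the $\lambda$-summand of (2) as $\lambda(g)\otimes f$.

Taking $f=1$, we see that this summand has no $D$-invariants unless $\lambda|_Z=1$, that is, unless $\lambda\in P^+$. In that case the invariants come exactly from the subbundle of $E|_{X_\lambda}$ on which each $f\in F_0$ acts by $\lambda(g)^{-1}=\lambda(f)$. So $\Phi$ restricts to an isomorphism
$$K^*_{Z\rtimes F}(\mathfrak X)^\natural\cong K_\Gamma^*(G).$$
The same argument applied to Lemma 1 gives $K_F(P^+)^\natural\cong R(\Gamma)$. ∎

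### Proof of Theorem B

Theorem A with $F=1$ gives a ring isomorphism $K_G^*(G)\cong\bigoplus_\lambda K_Z^*(X_\lambda)$. The group $Z$ acts on $X_\lambda$ by translations, with kernel $Z_\lambda$. The torus $X_\lambda/Z$ has character lattice $M_\lambda$, so $K^*(X_\lambda/Z)=\Lambda^*M_\lambda$.

A character of $Z/Z_\lambda$ extends to $X_\lambda$, and the extension trivializes the associated equivariant line bundle. The natural ring map $R(Z)\otimes\Lambda^*M_\lambda\to K_Z^*(X_\lambda)$ therefore factors through $R(Z_\lambda)\otimes\Lambda^*M_\lambda$.

The resulting map is bijective. To see this, decompose a $Z$-bundle according to the characters of $Z_\lambda$, extend each character to $Z$, and use the fact that $Z/Z_\lambda$ acts freely. These isomorphisms commute with pullback along $X_{\lambda+\mu}\to X_\lambda$, which gives the stated product.

Now restrict to $K_T^*(T)=\Lambda^*P\otimes\mathbb Z[P]$. The map $\Phi$ is $R(Z)$-linear, and every character of $Z$ extends to $\widetilde T$. So restriction kills $\mathcal I$. By (3), (W) and $W$-invariance, the class $(1\otimes\omega)e^\lambda$ restricts to
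$$\sum_{w\in W/W_\lambda}w(\omega\otimes e^\lambda)+(\text{terms with weights of smaller norm}).\tag{4}$$

A reflection acts on $\Lambda^*P$ by $s_\alpha\omega=\omega-\alpha\wedge\iota_{\alpha^\vee}\omega$. Contracting with $\alpha^\vee$ shows that $s_\alpha\omega=\omega$ if and only if $\iota_{\alpha^\vee}\omega=0$. Since $M_\lambda$ is a direct summand of $P$, it follows that $(\Lambda^*P)^{W_\lambda}=\Lambda^*M_\lambda$.

By (4) and induction on the norm, restriction therefore maps the complement $\bigoplus_\lambda(1\otimes\Lambda^*M_\lambda)e^\lambda$ of $\mathcal I$ isomorphically onto $K_T^*(T)^W$. So restriction is surjective with kernel $\mathcal I$.

The target is torsion-free over $R(G)$. On the other hand, $\mathcal I$ is killed by the nonzero element $e^\mu\in R(G)$ for any regular $\mu\in P^+$, because then $Z_\mu=1$. Hence $\mathcal I$ is the torsion submodule.

Finally, every $Z_\lambda$ lies in $Z_0=Z\cap G_{sc}=\pi_1([G,G])$, which is the torsion subgroup of $\pi_1(G)$. So $\mathcal I=0$ exactly when $\pi_1(G)$ is torsion-free. ∎

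### Proof of Theorem C

Identify $\mathbb T\setminus\{1\}$ with $\mathbb R$ so that inversion becomes negation. Pairs $(\mu,J)\in P^+\times2^I$ correspond bijectively to pairs $(\lambda,J)$ with $J\subset S(\lambda)$, by $\lambda=\mu+\sum_{i\in J}\varpi_i$. Define
$$\Sigma:K_F^*(P^+\times\mathfrak S)\to K_F^*(\mathfrak X)$$
by extending by zero from $\mathbb R^J$ to $\mathbb T^J$, pulling back to $X_\lambda$, and summing over $J$. This map is $K_F(P^+)$-linear.

Filter $P^+\times\mathfrak S$ by the open sets where $|J|\ge n$. Filter $\mathfrak X$ by the open sets where at least $n$ coordinates differ from $1$. The construction of $\Sigma$ respects these finite filtrations and their long exact sequences.

On the $n$th strata, it induces the identity of the K-theory of $\coprod_\lambda\coprod_{J\subset S(\lambda),\,|J|=n}\mathbb R^J$. Hence $\Sigma$ is an isomorphism. Part 1 now follows from Theorem A and Lemma 1.

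Under $\Sigma$, convolution is computed by restriction along the linear embeddings $\mathbb R^{J\cup J'}\to\mathbb R^J\times\mathbb R^{J'}$. If $J\cap J'=\emptyset$, this embedding is an isomorphism, and the result lies in the component $(\mu+\mu',J\cup J')$.

Suppose that $J\cap J'\ne\emptyset$ and $\varepsilon=1$. The vector $(\mathbf 1_{J\cap J'},0)$ lies outside the image and is fixed by the stabilizer of $(J,J')$. Translating to infinity along it shows that restriction is zero. This proves part 2.

For part 3, let $0\ne a\in K_F^*(\mathfrak X)$. Let $r$ be the largest norm of a weight whose orbit carries a nonzero component of $a$. We have $K^*_{T\rtimes F}(T)=K_F^*(P\times T)$. By (3) and (W), the part of $\Phi(a)|_T$ over the dominant weights of norm $r$ is the pullback of $a$ along
$$\coprod_{|\lambda|=r}T\to\coprod_{|\lambda|=r}X_\lambda.$$
This map has an equivariant section, which sets the missing coordinates equal to $1$. So $\Phi(a)|_T\neq0$. ∎

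## 6. Examples

**Projective unitary groups.** For $G=PU(n)$, label the simple roots $1,\dots,n-1$ as usual. Then $Z_\lambda$ is cyclic of order $\gcd(\{n\}\cup S(\lambda))$. The $R(G)$-torsion submodule of $K_G^*(G)$ is therefore $\mathbb Z^{n-1}$ if $n$ is prime, and has infinite $\mathbb Z$-rank if $n$ is composite.

For $n=3$, the regular dominant weights form the set $\varpi_1+\varpi_2+P^+$. Theorem B gives $K_G^0(G)\cong R(G)^2\oplus\mathbb Z^2$ and shows that $K_G^1(G)$ has no $R(G)$-torsion. This agrees with the computation in [BZ].

**The hypothesis $\varepsilon=1$ is needed for $\Phi$ to be multiplicative.** Let $\Gamma=SU(3)\times\mathbb Z/2$, with $\mathbb Z/2$ acting by inversion. On $X_{\varpi_1}=\mathbb T$, let $L$ be the trivial line bundle with involution $(z,v)\mapsto(\bar z,zv)$. Put $a=[\mathbb C]-[L]$, supported on this component.

At the fixed point $\operatorname{diag}(1,-1,-1)$, the involution has trace $(2\cdot2)^2=16$ on $\Phi(a)^2$. It has trace $6\cdot4=24$ on $\Phi(a*a)$.
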